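\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\Sone}{\mathbb S^1}

\begin{document}

\title[The Liouville equation with a Robin condition]{A short proof of the classification for the Liouville equation with a nonlinear Robin condition on the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dou, Hu and Peng classified the smooth solutions of
\[
-\Delta u=e^{2u}\ \text{ in }\D,\qquad \frac{\partial u}{\partial\nu}+\lambda=e^u\ \text{ on }\Sone
\]
for $\lambda\le2$ by factorizing a holomorphic lift in a vector-valued Hardy space. We give an elementary proof, based on one integration by parts and on the fact that $u$ lies above the harmonic extension of its boundary values. All $\lambda\le2$, including the endpoint, are treated at once. The same argument proves their dichotomy for $2<\lambda\le3$ and extends it to every $\lambda>2$.
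\end{abstract}

\keywords{Liouville equation, Robin boundary condition, classification, harmonic extension, integral identity}
\subjclass[2020]{35J25, 35J61, 35B06}

\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a compact surface whose boundary has outer unit normal $\nu$. Prescribing the Gaussian curvature and the boundary geodesic curvature of $e^{2u}g$ leads to a Liouville equation with a nonlinear boundary condition. On the flat unit disk, with constant curvatures $K$ and $\kappa$, this is the case $\lambda=1$ of
\begin{equation}\label{general}
\begin{cases}
-\Delta u=Ke^{2u}&\text{in }\D,\\
\frac{\partial u}{\partial\nu}+\lambda=\kappa e^u&\text{on }\Sone.
\end{cases}
\end{equation}
That case is conformally invariant. Its solutions were classified by moving spheres in \cite{LZ,Z} and by complex analysis in \cite{HW}.

For other values of $\lambda$, Wang \cite{W} solved the flat problem $K=0$. Dou and Xu treated $K=1$, $\kappa=0$, $0<\lambda\le1$ and left the range $1<\lambda<2$ open; see the account in \cite[Section 1]{DHP}. Recently, Cai and Shouman \cite{CS} used a $P$-function to handle all $K$ and $\kappa$ when $0<\lambda\le1$. The boundary term in their key identity has the wrong sign for $\lambda>1$.

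This paper concerns the problem
\begin{equation}\label{main}
\begin{cases}
-\Delta u=e^{2u}&\text{in }\D,\\
\frac{\partial u}{\partial\nu}+\lambda=e^u&\text{on }\Sone,
\end{cases}
\end{equation}
for which Dou, Hu and Peng \cite{DHP} reached $\lambda=2$. We write $\D=\{z\in\mathbb C:|z|<1\}$ and $\Sone=\partial\D$, and $\operatorname{Aut}(\D)$ is the group of biholomorphic self-maps of $\D$. Our aim is a short, self-contained proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{DHP}}]\label{thm-main}
Let $\lambda\le2$ and $\lambda\ne1$.

$(i)$ For $\lambda\le0$, problem \eqref{main} has no solution in $C^\infty(\overline\D)$.

$(ii)$ For $\lambda>0$, its only solution in $C^\infty(\overline\D)$ is
\begin{equation}\label{radial}
u(z)=\log\frac{2R}{1+R^2|z|^2},
\end{equation}
where $R$ is the unique positive root of
\begin{equation}\label{root}
(\lambda-2)R^2-2R+\lambda=0.
\end{equation}
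\end{theorem}

The proof in \cite{DHP} writes $2e^{-u}=|Y|^2$ for a holomorphic map $Y$ into $\mathbb C^2$ and splits $Y$ into inner and outer factors. It then applies a majorization principle for Taylor coefficients, whose equality case is needed at $\lambda=2$. We know of no other proof for $1<\lambda\le2$.

We work directly with $u$. Let $v$ be the harmonic function equal to $u$ on $\Sone$, and let $q=u_z^2-u_{zz}$, which is holomorphic. One integration by parts gives
\begin{equation}\label{intro-id}
(\lambda-1)\int_\D(1-|z|^2)\,e^{-u}|q|^2\,dx=\int_\D|z|^2e^{-v}|q|^2\,dx.
\end{equation}
Since $e^{-v}|q|^2$ is the squared modulus of a holomorphic function, its integral against $|z|^2$ is at least its integral against $1-|z|^2$. Also $e^{-v}>e^{-u}$ in $\D$, by the maximum principle. Hence either $\lambda>2$ or $q\equiv0$, and in the second case $e^{-u}$ is a quadratic polynomial.

Several ingredients come from earlier work. The function $-2q$ is the classical Schwarzian derivative of the developing map, and proving that it vanishes is the approach of Hang and Wang \cite{HW} for $\lambda=1$. The relation between $q$ and $v$ in Lemma \ref{lem-q} is \cite[Proposition 2.7]{DHP}, which we reprove without the lift. Written in Taylor coefficients, \eqref{intro-id} is a multiple of the first moment identity in \cite[Proposition 2.10]{DHP}. The weight $1-|z|^2$ is familiar from Obata-type identities on the ball (see \cite{C} and the references there), and the integral on the left of \eqref{intro-id} also occurs in \cite{CS}. What is new is the direct derivation of \eqref{intro-id} and the use of the pointwise inequality $u>v$ inside it. These replace the lift, the factorization, the majorization principle and the endpoint analysis.

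Once $q\equiv0$ is known, the conformally invariant case is a matter of algebra.

\begin{theorem}[{\cite[Theorem 1.3]{DHP}}]\label{thm-one}
Let $\lambda=1$ and $R=\sqrt2-1$. The solutions of \eqref{main} in $C^\infty(\overline\D)$ are exactly the functions
\begin{equation}\label{mobius}
u(z)=\log\frac{2R|\psi'(z)|}{1+R^2|\psi(z)|^2},\qquad\psi\in\operatorname{Aut}(\D),
\end{equation}
and $u$ determines $\psi$ up to a constant factor of modulus one.
\end{theorem}

For $\lambda>2$, the same identity gives a dichotomy.

\begin{theorem}\label{thm-large}
Let $\lambda>2$, let $u\in C^\infty(\overline\D)$ solve \eqref{main}, and put $q=u_z^2-u_{zz}$. Exactly one of the following holds.

$(i)$ $u$ is given by \eqref{radial} for a positive root $R$ of \eqref{root}.

$(ii)$ $u$ is nonradial, and $q^{(k)}(0)\ne0$ for some integer $k$ with $0\le k<\lambda-2$.

\noindent For $\lambda>1+\sqrt2$, only $(ii)$ can occur.
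\end{theorem}

When $2<\lambda\le3$, alternative $(ii)$ says that $u_z(0)^2-u_{zz}(0)\ne0$. This is \cite[Theorem 1.5]{DHP}, proved there with a second moment identity and, at $\lambda=3$, a covering argument. The extension to larger $\lambda$ has the following consequence.

\begin{corollary}\label{cor-sym}
Let $m$ be an integer and $2<\lambda\le m$. If a solution $u\in C^\infty(\overline\D)$ of \eqref{main} is invariant under rotation by $2\pi/m$, then it is radial.
\end{corollary}

Section \ref{sec2} contains the whole proof of Theorem \ref{thm-main}. Theorem \ref{thm-one} is proved in Section \ref{sec3}, and Theorem \ref{thm-large} and Corollary \ref{cor-sym} in Section \ref{sec4}.

\section{Classification for $\lambda\le2$, $\lambda\ne1$}\label{sec2}

Let $u\in C^\infty(\overline\D)$ solve \eqref{main}, for now with any $\lambda\in\mathbb R$. Let $v\in C^\infty(\overline\D)$ be the harmonic extension of $u|_{\Sone}$. Subscripts $z$ and $\bar z$ denote the usual complex derivatives, so that $\Delta u=4u_{z\bar z}$, and $dx$ is area measure. Set
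\[
a=\lambda-1,\qquad p=e^{-u},\qquad P=e^{-v},\qquad q=\frac{p_{zz}}{p}=u_z^2-u_{zz}.
\]
With $z=re^{i\theta}$, problem \eqref{main} is equivalent to
\begin{equation}\label{p-eq}
pp_{z\bar z}-|p_z|^2=\tfrac14\quad\text{in }\D,\qquad p_r=\lambda p-1\quad\text{on }\Sone.
\end{equation}
Since $-\Delta(u-v)=e^{2u}>0$, the strong maximum principle gives
\begin{equation}\label{compare}
p<P\quad\text{in }\D,\qquad p=P\quad\text{on }\Sone.
\end{equation}

\subsection{The Schwarzian and the harmonic extension}

The boundary condition expresses $q$ in terms of $v$.

\begin{lemma}\label{lem-q}
The function $q$ is holomorphic, and $zq=-av_z$ in $\D$.
\end{lemma}

\begin{proof}
From $u_{z\bar z}=-\frac14e^{2u}$ we get $u_{zz\bar z}=2u_zu_{z\bar z}$, which says that $q_{\bar z}=0$.

We have $z\partial_z=\frac12(r\partial_r-i\partial_\theta)$ and $z^2\partial_z^2=(z\partial_z)^2-z\partial_z$. On $\Sone$ we also have $p_{r\theta}=\lambda p_\theta$ by \eqref{p-eq}, and $p_\theta=-pv_\theta$. Therefore
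\[
\operatorname{Im}(z^2q)=\frac{\operatorname{Im}(z^2p_{zz})}{p}
=-\frac{p_{r\theta}-p_\theta}{2p}=\frac a2v_\theta=-a\operatorname{Im}(zv_z)\quad\text{on }\Sone.
\]
So the holomorphic function $z^2q+azv_z$ is real on $\Sone$, and hence constant. It vanishes at the origin, so it is zero.
\end{proof}

\subsection{The integral identity}

We now prove \eqref{intro-id} and compare its two sides.

\begin{lemma}\label{lem-id}
We have
\[
a\int_\D(1-|z|^2)\,p|q|^2\,dx=\int_\D|z|^2P|q|^2\,dx.
\]
\end{lemma}

\begin{proof}
The function
\[
W=(1-|z|^2)\,p_{\bar z}+z(p-P)
\]
vanishes on $\Sone$ and satisfies $W_{\bar z}=(1-|z|^2)p_{\bar z\bar z}-zP_{\bar z}$. Here $p_{\bar z\bar z}=\bar qp$, and Lemma \ref{lem-q} gives $aP_{\bar z}=-av_{\bar z}P=\bar z\bar qP$. As $q$ is holomorphic,
\[
(aqW)_{\bar z}=a(1-|z|^2)\,p|q|^2-|z|^2P|q|^2.
\]
The left side has integral zero by the divergence theorem.
\end{proof}

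\begin{proposition}\label{prop-rigid}
If $q\not\equiv0$ and $k\ge0$ is its order of vanishing at the origin, then $\lambda>k+2$. In particular, $q\equiv0$ whenever $\lambda\le2$.
\end{proposition}

\begin{proof}
Write $v=2\operatorname{Re}h$ with $h$ holomorphic in $\D$. Then $P|q|^2=|qe^{-h}|^2$, where $qe^{-h}=\sum_{n\ge k}c_nz^n$. Parseval's identity on circles gives
\[
\int_\D|z|^2P|q|^2\,dx=\sum_{n\ge k}\frac{\pi|c_n|^2}{n+2},\qquad
\int_\D(1-|z|^2)P|q|^2\,dx=\sum_{n\ge k}\frac{\pi|c_n|^2}{(n+1)(n+2)}.
\]
Using Lemma \ref{lem-id}, then these two formulas, and then \eqref{compare}, we obtain
\begin{align*}
a\int_\D(1-|z|^2)\,p|q|^2\,dx&=\int_\D|z|^2P|q|^2\,dx\\
&\ge(k+1)\int_\D(1-|z|^2)P|q|^2\,dx\\
&>(k+1)\int_\D(1-|z|^2)\,p|q|^2\,dx.
\end{align*}
The last integral is positive, so $a>k+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

It remains to list the solutions with $q\equiv0$.

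\begin{lemma}\label{lem-poly}
If $q\equiv0$, then
\begin{equation}\label{poly}
p=A|z|^2+2\operatorname{Re}(\bar bz)+C,\qquad A\in\mathbb R,\quad b\in\mathbb C,\quad C>0.
\end{equation}
A function of this form satisfies \eqref{p-eq} if and only if
\begin{equation}\label{coeff}
AC-|b|^2=\tfrac14,\qquad(\lambda-1)b=0,\qquad(\lambda-2)A+\lambda C=1.
\end{equation}
For $\lambda\ne1$, the solutions of \eqref{main} with $q\equiv0$ are therefore exactly the functions \eqref{radial} with $R$ a positive root of \eqref{root}.
\end{lemma}

\begin{proof}
Since $p$ is real, $p_{zz}=p_{\bar z\bar z}=0$. Thus all third derivatives of $p$ vanish, and \eqref{poly} holds with $C=p(0)>0$. For such a function $pp_{z\bar z}-|p_z|^2=AC-|b|^2$, and on $\Sone$
\[
\lambda p-p_r=(\lambda-2)A+\lambda C+2(\lambda-1)\operatorname{Re}(\bar bz).
\]
So \eqref{p-eq} is equivalent to \eqref{coeff}. If $\lambda\ne1$, the first two equations in \eqref{coeff} say that $b=0$, $A=R/2$ and $C=1/(2R)$ for some $R>0$. This is \eqref{radial}, and the third equation becomes \eqref{root}.
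\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-rigid}, every solution has $q\equiv0$. By Lemma \ref{lem-poly}, the solutions are thus the functions \eqref{radial} with $R$ a positive root of \eqref{root}. Since $\lambda\le2$, the left side of \eqref{root} decreases strictly from $\lambda$ to $-\infty$ as $R$ runs over $[0,\infty)$. There is no positive root if $\lambda\le0$, and exactly one if $\lambda>0$.
\end{proof}

\begin{remark}
The strict inequality in \eqref{compare} is what settles $\lambda=2$. In the flat problem ($K=0$, $\kappa=1$ in \eqref{general}) one has $p=P$, and at $\lambda=2$ there are the nonradial solutions $u=\log\bigl(2(1-t^2)|1-tz^2|^{-2}\bigr)$, $0<t<1$; compare \cite{W}.
\end{remark}

\begin{remark}
Before Lemma \ref{lem-poly}, the boundary condition was used only through $p_{r\theta}=\lambda p_\theta$. The proof therefore applies to \eqref{general} with $K=1$ and any $\kappa\in\mathbb R$. For $\lambda\le2$, $\lambda\ne1$, the smooth solutions are the functions \eqref{radial} with $R>0$ and $(\lambda-2)R^2-2\kappa R+\lambda=0$. The case $\kappa=0$ covers the range $1<\lambda<2$ left open by Dou and Xu, and gives $R=\sqrt{\lambda/(2-\lambda)}$.
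\end{remark}

\section{Classification for $\lambda=1$}\label{sec3}

In this section we match the polynomials of Lemma \ref{lem-poly} with the functions \eqref{mobius}.

\begin{proof}[Proof of Theorem \ref{thm-one}]
By Proposition \ref{prop-rigid} and Lemma \ref{lem-poly}, the solutions correspond to the positive functions \eqref{poly} with
\begin{equation}\label{coeff-one}
AC-|b|^2=\tfrac14,\qquad C-A=1.
\end{equation}
The equation $C(C-1)=\frac14+|b|^2$ has only one positive root. Hence there is at most one solution for each $b\in\mathbb C$.

Write $\psi\in\operatorname{Aut}(\D)$ as $\psi(z)=e^{i\beta}(z-\zeta)/(1-\bar\zeta z)$ with $\zeta\in\D$ and $\beta\in\mathbb R$. For the function \eqref{mobius},
\[
e^{-u}=\frac{|1-\bar\zeta z|^2+R^2|z-\zeta|^2}{2R(1-|\zeta|^2)}.
\]
This is positive and has the form \eqref{poly}, with
\[
(A,b,C)=\frac{\bigl(R^2+|\zeta|^2,\ -(1+R^2)\zeta,\ 1+R^2|\zeta|^2\bigr)}{2R(1-|\zeta|^2)}.
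\]
Then $AC-|b|^2=\frac14$ and $C-A=(1-R^2)/(2R)=1$, so \eqref{coeff-one} holds and $u$ is a solution. Finally, $\zeta\mapsto b=-\sqrt2\,\zeta/(1-|\zeta|^2)$ is a bijection from $\D$ onto $\mathbb C$. Thus every solution arises from exactly one $\zeta$, and only the factor $e^{i\beta}$ is undetermined.
\end{proof}

\section{The proof of Theorem \ref{thm-large}}\label{sec4}

Here we use Proposition \ref{prop-rigid} with a general order of vanishing.

\begin{proof}[Proof of Theorem \ref{thm-large}]
The two alternatives exclude each other. If $q\equiv0$, Lemma \ref{lem-poly} gives $(i)$. If $q\not\equiv0$, then $v$ is nonconstant by Lemma \ref{lem-q}. So $u$ is nonconstant on $\Sone$ and cannot be radial. By Proposition \ref{prop-rigid}, the order $k$ of $q$ at the origin satisfies $k<\lambda-2$, which gives $(ii)$.

The discriminant of \eqref{root} is $4\bigl(2-(\lambda-1)^2\bigr)$. It is negative for $\lambda>1+\sqrt2$, and then $(i)$ is impossible.
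\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sym}]
The holomorphic function $z^2q=(zu_z)^2-z^2u_{zz}$ is invariant under rotation by $2\pi/m$ and vanishes at the origin. It is therefore a power series in $z^m$ without constant term, so $q^{(k)}(0)=0$ for all $k<m-2$. Since $\lambda\le m$, this rules out alternative $(ii)$ of Theorem \ref{thm-large}.
\end{proof}

\end{document}
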